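\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{fullpage}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline{\ell}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}

\begin{document}

\title{The Satisfiability Transition Is Robust to Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In an Achlioptas process for $k$-SAT, a player is offered $t$ random clauses in each round and must add one of them to a formula on $n$ variables. We prove a theorem about all on-line rules at once, however adaptive: for every $k \ge 3$ and every $t$, once the formula is unsatisfiable, $\eps n$ further rounds force every assignment to violate $\Omega(n)$ clauses. Without choices this was a conjecture of Coppersmith, Gamarnik, Hajiaghayi and Sorkin, settled in 2026. We derive it from a stronger statement, which holds simultaneously for every subformula of a random formula. It follows that optimal play has a sharp threshold, whether the player wants to delay the transition or to hasten it. A player who wants to delay it gains nothing by skipping $o(n)$ rounds or by seeing $o(n)$ rounds ahead. We also show that the optimal delayed threshold converges as $n \to \infty$, provided that ground state energies on sparse random hypergraphs do.
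\end{abstract}

\section{Introduction}

A random $k$-SAT formula $F_k(n,m)$ consists of $m$ independent, uniformly random clauses on $n$ variables. Friedgut~\cite{friedgut} proved that it passes from satisfiable to unsatisfiable within $o(n)$ clauses. The density $m/n$ at which this happens converges to a constant $\alpha_k$. This was shown by Ding, Sly and Sun~\cite{dss} for large $k$, and recently by Carenini~\cite{carenini} for every $k \ge 3$. Achlioptas and Vorobyev~\cite{av} have now identified $\alpha_k$ with the value predicted by statistical physics.

There is a second natural way to locate the transition. Write $u(F)$ for the least number of clauses of $F$ that an assignment can violate, and ask when $u$ becomes linear in $n$. Coppersmith, Gamarnik, Hajiaghayi and Sorkin~\cite{cghs} conjectured that the answer is the same, so that there is no interval of densities in which the formula is only barely unsatisfiable. This was proved by OpenAI~\cite{openai} for $k=3$, and Panchenko~\cite{panchenko} gives the argument for all $k \ge 3$. It is a strong statement: since $\E u/n$ is known to converge~\cite{bgt}, it implies the existence of $\alpha_k$.

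Much less is known when the formula is built with the power of choice, as Achlioptas proposed for random graphs (see~\cite{bf}). In each round a player sees $t$ independent random clauses and keeps one. Her \emph{rule} is on-line, but it may be randomized, may depend on the whole history, and need not be efficient. Sinclair and Vilenchik~\cite{sv} delayed the transition in this way for $k=2$, and Perkins~\cite{perkins} did so for all $k$. Dani, Diaz, Hayes and Moore~\cite{ddhm} reduced the number of choices to three, and to two for a range of $k$, and showed that two choices can also hasten the transition. Chatterjee~\cite{chatterjee} studied rules that favor no assignment.

Each of these papers analyzes particular rules. The best possible rule is unknown, and may depend on the whole set of solutions. Perkins asked which rules have a sharp threshold at all. For the giant component, Riordan and Warnke~\cite{rw} proved a theorem covering every rule, and we do the same here for satisfiability.

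Our results are as follows. First, with high probability, \emph{every} unsatisfiable subformula of a random formula becomes far from satisfiable when $\eps n$ random clauses are added to it (Theorem~\ref{thm:main}). Second, the conjecture of Coppersmith et al.\ therefore holds for every on-line rule (Theorem~\ref{thm:rule}). Third, optimal play has a sharp threshold in both directions (Theorem~\ref{thm:sharp}), and a short view of the future does not help to raise it (Theorem~\ref{thm:batch}). Like Friedgut's, our thresholds may depend on $n$. We do not prove that they converge, but for the upper one we reduce this to a conjecture about ground states in which there is no player (Theorem~\ref{thm:limit}).

The proofs in~\cite{openai,panchenko} use the fact that the clauses containing a given variable are independent of the rest of the formula. An adaptive rule destroys this independence. MacRury and Surya~\cite{ms} obtain sharp thresholds for adaptive graph processes in which the player can cheaply repair a bad step, but a player here has no evident way to undo a clause. We instead pay for a union bound over all subformulas, so our estimates must beat any fixed exponential in $n$.

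\section{No Subformula Is Barely Unsatisfiable}
\label{sec:tools}

Throughout, $k \ge 3$ is fixed, a random clause is an ordered tuple of literals on distinct variables, and we ignore rounding.

\begin{theorem}
\label{thm:main}
For any $A, \eps > 0$ and any clause length $K$, there is a $\delta > 0$ such that w.h.p.\ $H = F_k(n,An)$ has the following property. Every unsatisfiable subformula $F$ of $H$ satisfies
\[
\E_R\, u(F \wedge R) \ge \delta n \, ,
\]
where $R = F_K(n,\eps n)$ is independent of $H$.
\end{theorem}

The proof has two steps. In Section~\ref{sec:soft} we show that if $u(F \wedge R)$ is at most a small constant times $n$, then $u(F) = o(n)$, and that this survives the shortening of a few clauses. In Section~\ref{sec:hard} we go from $o(n)$ to zero. Here we collect the tools.

\begin{lemma}
\label{lem:sparse}
There is a $b = b(k,A) \in (0,1)$ such that w.h.p.\ every set $B$ of at most $bn$ variables satisfies $\sum_{C \in H} (|C \cap B|-1)_+ \le 1.01 |B|$.
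\end{lemma}

\begin{proof}
Let $|B|=s$ and call the sum $X$. Then $\E (n/s)^X \le (1+2^k s/n)^{An} \le e^{2^k A s}$. By Markov's inequality, the expected number of bad sets of size $s$ is at most $\big( e^{1+2^k A} (s/n)^{0.01} \big)^s$. For small $b$, the sum of this over $1 \le s \le bn$ is $o(1)$.
\end{proof}

We also use two standard facts about degrees, which hold w.h.p. The sum of their squares is $O(n)$, so any $\xi n$ variables meet $O(\sqrt{\xi}\, n)$ clauses. And for each large constant $\Delta$, at most $e^{-3\Delta} n$ clauses contain a variable of degree greater than $\Delta$.

A \emph{part} of $H$ is obtained by deleting some clauses, and deleting some literals from the others. It is \emph{proper} if all its clauses have at least two literals and every set $B$ of variables contains at most $\frac23 |B|$ of its $2$-clauses. We have $|C| \le \frac32(|C|-1)$ for $|C| \ge 3$, and the same with an extra $\frac12$ for $|C|=2$. So Lemma~\ref{lem:sparse} shows that in a proper part,
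\[
\sum_{C \subseteq B} |C| \le \left( 1.515 + \tfrac13 \right) |B| \le 1.85 |B| \quad \text{whenever } |B| \le bn \, .
\]
For a nonnegative function $f$ on the variables, write $f_C = \min_{v \in C} f(v)$. If $f > \lambda$ on at most $bn$ variables, then integrating over level sets gives the first of the inequalities
\begin{equation}
\label{eq:level}
\sum_{C : f_C > \lambda} \frac{|C|}{2} f_C \le 0.925 \sum_{v : f(v) > \lambda} f(v) \, ,
\qquad
\sum_{C : |C|=2} f_C \le \frac23 \sum_v f(v) \, .
\end{equation}
The second holds for every $f$, by the definition of a proper part.

We will give clauses integer weights, and then $u$ is the least total weight violated. A \emph{hard} clause has weight $\infty$. We write $wF$ for $F$ with its weights multiplied by $w$, and $S \wedge \ell$ for $S$ together with the hard unit clause $\ell$.

To measure how flexible a formula is, we test it against random unit clauses. Form $P_\rho$ by giving each variable, independently with probability $\rho$, a unit clause of weight $1$ and random sign. Put
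\[
Z(S) = \E\, e^{-u(S \wedge P_\rho)} \, , \qquad \Phi_\rho(S) = -\ln Z(S) \, .
\]
Call a literal $\ell$ \emph{costly} for $S$ if $\Phi_\rho(S \wedge \ell) - \Phi_\rho(S) > \ln (11/\rho)$.

\begin{lemma}
\label{lem:costly}
If $\Phi_\rho(S)$ is finite, then at most $11 \Phi_\rho(S)/\rho$ literals are costly for $S$.
\end{lemma}

\begin{proof}
Let $\Pr^*$ be the distribution of $P_\rho$ reweighted by $e^{-u(S \wedge P_\rho)}$, and let $\sigma$ be an optimal assignment for $S \wedge P_\rho$. Adding a constraint that $\sigma$ satisfies does not change $u$, so
\begin{equation}
\label{eq:tilt}
{\Pr}^*[\sigma \text{ satisfies } \ell] \le Z(S \wedge \ell)/Z(S) \, .
\end{equation}
For a costly literal this is less than $\rho/11$. Changing the test clause on one variable changes $u$ by at most $1$, so $\Pr^*[\ell \in P_\rho] \ge \rho/(2e) \ge 2\rho/11$. Thus each costly literal is a violated test clause with probability at least $\rho/11$. On the other hand, $\E^* u \le \ln \E^* e^u = \Phi_\rho(S)$.
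\end{proof}

The next lemma is a simple form of Carenini's comparison of short and long clauses~\cite{carenini}.

\begin{lemma}
\label{lem:compare}
For any $K$ and any $\eps, \kappa > 0$ there is a $\rho \in (0,0.1)$ such that, for large $n$ and every $S$,
\[
\Phi_\rho(S) \le \E\, u\big(S \wedge F_K(n,\eps n)\big) + \kappa \rho n \, .
\]
\end{lemma}

\begin{proof}
Take any formula with finite $u$, and let $\beta$ be the fraction of literals that are false in all its optimal assignments. A random unit clause increases $u$ by $\beta$ in expectation. Since weights are integers, $g$ random $K$-clauses increase it in expectation by at least $1-(1-\beta^K)^g - o(1)$. For a large constant $g$ this is at least $\beta - \kappa/3$, whatever $\beta$ is.

Let $\rho = \eps/(2g)$. By Jensen's inequality $\Phi_\rho(S) \le \E\, u(S \wedge P_\rho)$. We can couple $P_\rho$ with $2\rho n$ independent random unit clauses so that w.h.p.\ they contain it. Now replace these, one at a time, by $g$ random $K$-clauses each. The total error is at most $2\kappa\rho n/3 + o(n)$.
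\end{proof}

\section{A Small Fraction of Violations Is a Vanishing Fraction}
\label{sec:soft}

\begin{lemma}
\label{lem:soft}
For every $\rho \in (0,1)$ there is an integer $w_0$ such that the following holds for every $\delta > 0$. W.h.p., every proper part $F$ of $H = F_k(n,An)$ with $\Phi_\rho(w_0 F) \le b \rho n/30$ has $u(F) \le \delta n$.
\end{lemma}

We prove this by doubling the weights repeatedly and showing that $\Phi_\rho$ hardly grows. For this we need the costs of neighboring literals to add up, as they do in belief propagation. We arrange that by pinning a few variables. The idea comes from~\cite{montanari,cp}, where it is applied to Gibbs measures. Here it has to work for $Z$, and for all parts of $H$ at once.

A \emph{state} of a variable is true, false, or free, and a vector $\tau$ of states is regarded as a set of hard unit clauses. A \emph{pinning} is a list of variables, together with fixed states for an initial segment of the list. Given a pinning, put
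\[
Z'(S) = \sum_\tau Z(S \wedge \tau) \, , \qquad \Phi'(S) = -\ln Z'(S) \, ,
\]
where $\tau$ ranges over the state vectors of the list that extend the fixed states. If the list, the degrees and the weights are bounded, then $\Phi'(S) - \Phi_\rho(S)$ is bounded independently of $n$. Moreover,
\begin{equation}
\label{eq:split}
\max\big( Z'(S \wedge \ell), Z'(S \wedge \ol) \big) \le Z'(S) \le Z'(S \wedge \ell) + Z'(S \wedge \ol) \, .
\end{equation}

Consider an occurrence of a variable $v$ in a clause $C$ of $S$. For each of the two literals $\ell$ on $v$, define
\[
c_{v \to C}(\ell) = \Phi'\big((S-C) \wedge \ell\big) - \Phi'(S-C) \, .
\]
A \emph{modification} of $S-C$ deletes some of the clauses that meet $C \setminus v$. It may also fix, by hard unit clauses, some variables that lie in $C \setminus v$ or in a clause of $S-C$ meeting $C \setminus v$. The occurrence is \emph{good} if for both literals $\ell$ and every modification $X$,
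\[
\big| \Phi'(X \wedge \ell) - \Phi'(X) - c_{v \to C}(\ell) \big| \le 1 \, ,
\]
all these quantities being finite. Otherwise it is \emph{bad}.

\begin{lemma}
\label{lem:pin}
Fix $\rho$, $w$, $\Delta$ and a small $\eta > 0$. There is a constant $\theta$ such that w.h.p.\ the following holds for every part $F$ of $H$ with degrees at most $\Delta$. We can delete at most $\eta n$ clauses from $wF$, and choose a pinning of fewer than $\theta$ variables, so that at most $\eta n$ occurrences are bad.
\end{lemma}

\begin{proof}
For a formula $S$, choose a random pinning as follows. Take a random list of $\theta-1$ variables, draw $\tau$ with probability proportional to $Z(S \wedge \tau)$, and fix the first $j$ states, where $j$ is uniform in $\{0,\ldots,\theta-1\}$. Let $\beta(S,C,v)$ be the probability that the occurrence of $v$ in $C$ is bad.

Fix $S_0 = S-C$, with weights $w$ and degrees at most $\Delta$, and fix the other literals of $C$. We claim that if the remaining literal is uniformly random, then
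\begin{equation}
\label{eq:beta}
\E\, \beta(S,C,v) \le c/\theta + o(1) \, ,
\end{equation}
where $c$ depends only on $k,w,\Delta$. Insert $v$ into the list at position $j+1$. Up to an error $o(1)$, we get a uniformly random list of $\theta$ variables which is independent of $j$ and avoids the boundedly many variables involved in modifications. Let $\mu(\tau)$ be proportional to $Z(S_0 \wedge \tau)$ on the states of this longer list. The actual distribution of the first $j$ states is at most $3e^w$ times their distribution under $\mu$, so we may work with $\mu$.

For each of the boundedly many modifications $X$, the ratio $r = Z(X \wedge \tau)/Z(S_0 \wedge \tau)$ lies between two positive constants, because flipping a variable off the list changes $u$ by at most $w\Delta+1$. Hence the martingale $r_i = \E_\mu[r \mid \tau_1,\ldots,\tau_i]$ has bounded total variance. Given the first $j$ states, each of the three states of $v$ has probability at least $e^{-w\Delta-1}/3$. The corresponding values of $r_{j+1}$ are
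\[
\frac{Z'(X)}{Z'(S_0)} \, , \quad
\frac{Z'(X \wedge \ell)}{Z'(S_0 \wedge \ell)} \, , \quad
\frac{Z'(X \wedge \ol)}{Z'(S_0 \wedge \ol)} \, .
\]
If $X$ makes the occurrence bad, two of these differ by a factor of more than $e$, and the conditional variance of $r_{j+1}$ is bounded below. Averaging over $j$ proves~\eqref{eq:beta}.

Now put the $m=An$ clauses of $H$ in an independent random order $\pi$. A part is specified by the set of literal positions it retains, so there are $2^{km}$ patterns. Fix one, and let $S_i$ be the resulting part of the first $i$ clauses, with weights $w$. Let $Y_i = \sum_{v \in C_i} \beta(S_i,C_i,v)$ if the $i$th clause $C_i$ is retained and $S_{i-1}$ has degrees at most $\Delta$, and let $Y_i=0$ otherwise. Then $0 \le Y_i \le k$. By~\eqref{eq:beta}, its expectation given the earlier clauses is at most $2kc/\theta$. So for any $\zeta, \lambda > 0$,
\[
\Pr\Big[ \sum_i Y_i > \zeta m \Big] \le e^{-\lambda \zeta m} \big( 1 + 2c\, e^{\lambda k}/\theta \big)^m \, .
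\]
Taking first $\lambda$ and then $\theta$ large makes this at most $8^{-km}$. By the union bound and Markov's inequality, w.h.p.\ $H$ is such that $\E_\pi \sum_i Y_i \le 2\zeta m$ for every pattern.

For the pattern of $F$, some $i > m-\eta n$ then has $\E_\pi Y_i \le 2\zeta A/\eta$. Given the set of the first $i$ clauses, the last of them is uniform in that set. So the expected number of bad occurrences in $S_i$, over $\pi$ and the pinning, is $i\, \E_\pi Y_i \le 2\zeta A^2 n/\eta$. Take $\zeta = \eta^2/(2A^2)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:soft}]
We show that for every sufficiently large constant $w$, w.h.p.\ every proper part $F$ with $\Phi_\rho(wF) \le b\rho n/15$ satisfies
\begin{equation}
\label{eq:double}
\Phi_\rho(2wF) \le \Phi_\rho(wF) + n/\ln^2 w \, .
\end{equation}
This suffices. If $w_0$ is large then $\sum_{i \ge 0} 1/\ln^2 (2^i w_0) \le b\rho/30$, so $\Phi_\rho(wF) \le b\rho n/15$ for each fixed $w = 2^i w_0$. Since $u(F) \le \Phi_\rho(wF)/w$, the lemma follows.

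Let $\Delta = \lceil \ln w \rceil$, and assume $\Delta \ge \ln(11/\rho)$. In this proof the constants in $O(\cdot)$ depend only on $k$ and $A$. Delete from $wF$ the clauses containing a variable of degree greater than $\Delta$, and apply Lemma~\ref{lem:pin} with $\eta = w^{-3}$. Call the result $S$. It is proper, and it lacks at most $2n/w^3$ clauses of $F$, so it is enough to prove $\Phi'(2S) - \Phi'(S) \le n/(2\ln^2 w)$.

Let $\Pr^*$ be the joint distribution of $(\tau, P_\rho)$ with weight $e^{-u(S \wedge \tau \wedge P_\rho)}$, and let $\sigma$ be an optimal assignment. Inequality~\eqref{eq:tilt} holds for $Z'$, also for a conjunction of literals. Lemma~\ref{lem:costly} holds for $\Phi'$ with the same proof, with $\Phi'(S) + \theta \ln 3$ in the bound.

\medskip\noindent\emph{Step 1: the messages.}
If $\ell$ is the literal of $v$ in $C$, put
\[
L_{v \to C} = c_{v \to C}(\ell) \, , \qquad
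a_{C \to v} = \min\Big( w, \min_{v' \in C \setminus v} L_{v' \to C} \Big) \, .
\]
For either literal $\ell$ on $v$, put
\[
h(\ell) = \sum_{C \ni \ol} a_{C \to v} \, , \qquad
s(v) = h(\ell) + h(\ol) \, , \qquad
g(v) = |h(\ell) - h(\ol)| \, .
\]
Call a variable \emph{regular} if all occurrences in all clauses containing it are good, and a clause regular if its variables are. There are $O(\eta n)$ irregular variables and $O(\Delta \eta n)$ irregular clauses. Since $a_{C \to v} \le w$, they contribute $O(n/w)$ to each sum below. Variables in no clause contribute nothing, and we ignore them.

Let $v$ be regular, let $S^v$ be $S$ without the clauses containing $v$, and let $\mathcal{C}$ be any subset of those clauses. We claim that
\begin{equation}
\label{eq:bp}
\Phi'(S^v \wedge \mathcal{C} \wedge \ell) = \Phi'(S^v) + \sum_{C \in \mathcal{C} :\, \ol \in C} a_{C \to v} + O(\Delta) \, .
\end{equation}
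The clauses containing $v$ share no other variable, since a shared variable could be fixed by a modification and would have a bad occurrence. By~\eqref{eq:split}, at a cost $O(\Delta)$ we can fix all neighbors of $v$ in the best possible way. We then pay $w$ for each violated clause of $\mathcal{C}$. Fixing the neighbors one at a time in $S^v$ costs the sum of their values $c_{v' \to C}$, up to $O(\Delta)$, and fixing the isolated variable $v$ costs $O(1)$. So we can minimize clause by clause. By~\eqref{eq:split}, one of the two values of $c_{v' \to C}$ is at most $\ln 2$. Thus a clause of $\mathcal{C}$ containing $\ol$ contributes $a_{C \to v} + O(1)$, and any other contributes $O(1)$. This proves~\eqref{eq:bp}.

Combining~\eqref{eq:split} and~\eqref{eq:bp} gives
\begin{align}
\Phi'(S \wedge \ell) - \Phi'(S) &= \big( h(\ell) - h(\ol) \big)_+ + O(\Delta) \, , \label{eq:marg} \\
L_{v \to C} &= \big( h(\ell) - h(\ol) + a_{C \to v} \big)_+ + O(\Delta) \quad \text{if } \ell \in C \, . \label{eq:msg}
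\end{align}
Let $y_C \le y_C + z_C$ be the two smallest of the numbers $\min(w, L_{v \to C})$ for $v \in C$. Then $a_{C \to v} = y_C + z_C$ for one minimizing variable, and $a_{C \to v} = y_C$ for the others. For regular $C$, in the notation of~\eqref{eq:level},
\begin{equation}
\label{eq:yz}
2y_C + z_C \le s_C + O(\Delta) \, , \qquad z_C \le g_C + O(\Delta) \, .
\end{equation}
For the first inequality, note that $2y_C + z_C \le a_{C \to v} + L_{v \to C}$ for every $v \in C$. Here $a_{C \to v} \le h(\ol)$, and so $L_{v \to C} \le h(\ell) + O(\Delta)$ by~\eqref{eq:msg}. For the second, assume $z_C > 0$. The minimizing variable has $L_{v \to C} = y_C$, so~\eqref{eq:msg} gives $z_C \le h(\ol) - h(\ell) + O(\Delta)$. The others have $y_C + z_C \le L_{v \to C} \le g(v) + y_C + O(\Delta)$.

\medskip\noindent\emph{Step 2: the messages are small on average.}
By Lemma~\ref{lem:costly} and~\eqref{eq:marg}, there is a $\lambda = O(\Delta)$ such that $g > \lambda$ on at most $bn$ variables. So~\eqref{eq:level} and~\eqref{eq:yz} give
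\begin{equation}
\label{eq:z}
\sum_C z_C \le 0.925 \sum_v g(v) + O(\Delta n) \, .
\end{equation}
Let $\ell_v$ be the literal on $v$ that $\sigma$ makes true. Then
\begin{equation}
\label{eq:identity}
\sum_v \big( h(\ell_v) - h(\ol_v) \big) = \sum_C \sum_{v \in C} \pm a_{C \to v} \, ,
\end{equation}
with a plus sign when the literal of $v$ in $C$ is false. We take expectations under $\Pr^*$. By~\eqref{eq:tilt} and~\eqref{eq:marg}, a regular $v$ takes its more expensive value with probability at most $e^{-g(v)+O(\Delta)}$. So the left side has expectation at most $-\sum_v g(v) + O(\Delta n)$.

On the right side, note that $\Phi'(S) \le \Phi'(S-C) + y_C$ for every $C$. If $\ell, \ell'$ are two literals of a regular $C$, then $\Phi'(S \wedge \ell \wedge \ell') \ge \Phi'(S-C) + 2y_C - 1$. So both are true with probability at most $e^{1-y_C}$. When at most one literal is true, $C$ contributes at least $(|C|-2) y_C - z_C$, and otherwise it contributes at most $2k y_C$ less. Since $y e^{-y}$ is bounded, its expected contribution is at least $(|C|-2) y_C - z_C - O(1)$. With~\eqref{eq:z} and~\eqref{eq:identity}, this yields
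\[
\sum_C (|C|-2)\, y_C + 0.075 \sum_v g(v) = O(\Delta n) \, ,
\]
and then also $\sum_C z_C = O(\Delta n)$.

Now $\sum_v s(v) = \sum_C (|C| y_C + z_C)$. We have just shown that clauses of length at least $3$ contribute $O(\Delta n)$. By~\eqref{eq:level} and~\eqref{eq:yz}, the $2$-clauses contribute at most $\frac23 \sum_v s(v) + O(\Delta n)$. Therefore $\sum_v s(v) = O(\Delta n)$.

\medskip\noindent\emph{Step 3: large messages are rare.}
Let $T(\lambda) = \sum_{v : s(v) > \lambda} s(v)$, and suppose $\lambda$ is at least a large constant times $\Delta$. By Step 2, $s > \lambda$ on at most $bn$ variables, and the error terms in~\eqref{eq:yz} are at most $0.01\lambda$. A regular clause with $s_C > \lambda$ sends out a total of
\[
|C| y_C + z_C \le \frac{|C|}{2} (2y_C + z_C) \le 1.01\, \frac{|C|}{2}\, s_C \, .
\]
A regular clause with $s_C \le \lambda$ sends at most $2\lambda$ to each variable. Such clauses therefore supply at most $2\%$ of any $s(v)$ that exceeds $100\Delta\lambda$. By~\eqref{eq:level},
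\[
0.98\, T(100 \Delta \lambda) \le 1.01 \cdot 0.925\, T(\lambda) + O(n/w) \, ,
\]
so $T(100\Delta\lambda) \le 0.96\, T(\lambda) + O(n/w)$. We can apply this $\Omega(\ln w/\ln\ln w)$ times before $\lambda$ reaches $w/3$. Starting from $T = O(\Delta n)$, we get $T(w/3) \le n/\ln^3 w$ for large $w$.

\medskip\noindent\emph{Step 4: doubling the weights.}
By Jensen's inequality, $\Phi'(2S) - \Phi'(S)$ is at most $w$ times the expected number of clauses of $S$ that $\sigma$ violates. Each clause with $y_C \ge w/2$ contributes at least $w$ to $T(w/3)$. Any other clause is violated with probability at most $e^{-w} Z'(S-C)/Z'(S) \le e^{-w/2}$. Hence
\[
\Phi'(2S) - \Phi'(S) \le T(w/3) + w e^{-w/2} An \le n/(2\ln^2 w) \, ,
\]
which proves~\eqref{eq:double}.
\end{proof}

\section{A Vanishing Fraction of Violations Is None at All}
\label{sec:hard}

We now prove Theorem~\ref{thm:main}. Given a counterexample $F$, we make its clauses hard and then soften them one by one, so that $\Phi_\rho$ falls from $\infty$ to almost zero. Near the end of this fall, it can drop appreciably only at a clause all of whose literals are costly. Very few literals are costly, so such a clause has a short description. By finding a linear number of them, we compress $H$. This use of compression is in the spirit of Moser~\cite{moser}, and the clean-up procedure below is the closure operation of proof complexity, as in~\cite{ahi}.

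\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m = An$. Regard $H$ as the first $m$ clauses of $F_k(n,(A+1)n)$, and apply Lemmas~\ref{lem:sparse} and~\ref{lem:soft} to that larger formula. Take $\rho_0$ from Lemma~\ref{lem:compare} with $\kappa = b/60$, take $w_0$ from Lemma~\ref{lem:soft} with $\rho = \rho_0$, and set
\[
\delta = \frac{b \rho_0}{180\, w_0} \, .
\]
Suppose that $F \subseteq H$ is unsatisfiable but $\E\, u(F \wedge R) < \delta n$. Our claims will hold w.h.p.\ for all such $F$ simultaneously.

\medskip\noindent\emph{Step 1: soft formulas are very flexible.}
Let $G$ be any proper part of $F$ in which at most $\delta n$ clauses have been shortened. Let $G^w$ be $G$ with its $2$-clauses made hard and its other clauses given weight $w$. We claim that for every $\kappa > 0$ there is a $\rho \in (0,0.1)$ such that, for every constant $w$, w.h.p.\ all such $G$ satisfy
\begin{equation}
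\label{eq:flexible}
\Phi_\rho(G^w) \le \kappa \rho n \, .
\end{equation}

Let $R'$ be the $\delta n$ clauses that follow $H$ in the larger formula. Then $G \wedge R'$ is proper, and Lemma~\ref{lem:compare} gives
\[
\Phi_{\rho_0}\big(w_0 (G \wedge R')\big) \le 3 w_0 \delta n + b\rho_0 n/60 = b \rho_0 n/30 \, .
\]
So by Lemma~\ref{lem:soft}, for any $\delta' > 0$, w.h.p.\ $u(G \wedge R') \le \delta' n$ for all $G$. Since $G$ is proper, its $2$-clauses form trees with at most three variables each. We can therefore satisfy all of them by changing at most $3\delta' n$ variables, and these meet $O(\sqrt{\delta'}\, n)$ clauses. It follows that w.h.p.\ $H$ is such that $\E_{R'}\, u(G^w \wedge R') = O(w \sqrt{\delta'}\, n)$ for all $G$. Now take $\rho$ from Lemma~\ref{lem:compare} with parameters $k$, $\delta$ and $\kappa/2$, and then take $\delta'$ small. This proves~\eqref{eq:flexible}.

\medskip\noindent\emph{Step 2: removing clauses.}
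Let $b' = b/(3k)$. Choose $\xi > 0$ so that $3k\xi \le b'$ and any $5k\xi n$ variables meet at most $\min(\delta,b')\, n$ clauses. Choose $\Delta$ so that the set $Q_0$ of variables of degree greater than $\Delta$ has size at most $\xi n$. None of these constants depends on $\kappa$.

We maintain a set $D$ of \emph{dead} clauses and a set $Q$ of \emph{removed} variables. The \emph{residual} formula consists of the clauses of $F \setminus D$, with their literals on $Q$ deleted. For a set $U$ of residual clauses, let $N(U)$ be the set of their variables. To \emph{clean up}, we repeat the following as long as possible: take a minimal set $U$ with $|U| \le b'n$ and $|N(U)| < \frac32 |U|$, add $U$ to $D$, and add $N(U)$ to $Q$.

We begin with $D = \emptyset$ and $Q = Q_0$, and clean up. A \emph{move} at a residual clause $C$ with at least three literals does the following. It adds $C$ to $D$, adds the variable of its first literal to $Q$, \emph{marks} its second and third literals, and cleans up. We will make exactly $E = \xi n$ moves.

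At all times $|Q| \le |Q_0| + \frac32 |D|$, and the dead clauses involve at most $|Q| + kE$ variables of $H$. As long as $k|D| \le bn$, Lemma~\ref{lem:sparse} gives $2|D| \le 1.01 (|Q| + kE)$, and hence
\begin{equation}
\label{eq:size}
|D| \le 3k\xi n \, , \qquad |Q| \le 5k\xi n \, .
\end{equation}
Since $D$ grows by at most $b'n$ clauses at a time, \eqref{eq:size} holds throughout by induction. In particular, at most $\min(\delta,b')\, n$ clauses are shortened. After each clean-up, every set $U$ of at most $b'n$ clauses has $|N(U)| \ge \frac32 |U|$. So the residual formula is proper, and~\eqref{eq:flexible} applies to it. We need two more facts.
\begin{enumerate}
\item[(i)] \emph{The clauses that die in a move can be satisfied using only the variables removed in that move.} We check Hall's condition. A nonempty set $U$ of these clauses, not containing $C$, had at least $\frac32|U|$ residual variables before the move. That is at least $|U|+1$, and all of them are removed. This covers both $U$ and $U \cup \{C\}$, and $C$ alone has its first variable. The clauses that die in the initial clean-up can be matched into $Q$ in the same way, by Lemma~\ref{lem:sparse}. Consequently the residual formula is always unsatisfiable.
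\item[(ii)] \emph{The clauses that die in a move form a connected set containing $C$.} Here two clauses are adjacent if they share a variable outside $Q_0$, and for $C$ we count only its first residual variable. Indeed, each minimal $U$ is connected, and it must have lost a variable earlier in the same move.
\end{enumerate}

\medskip\noindent\emph{Step 3: choosing the moves.}
Let $\kappa \le \xi$ be a small constant, take $\rho$ as in Step 1, and put $\lambda = \kappa\rho n$. Choose $w$ so that $11 e^{-w} m/\rho \le \lambda$. Let $S_i$ be the current residual formula, in which the clauses with index less than $i$ and at least three literals have weight $w$, and all the others are hard.

A \emph{pass} goes through $i = 1,\ldots,m$. It makes a move at the $i$th clause if that is a residual clause $C$ with at least three literals, and
\[
\Phi_\rho(S_i - C) \le 3\lambda \quad \text{and every literal of $C$ is costly for $S_i - C$.}
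\]
We repeat passes, and stop as soon as $E$ moves have been made.

In a completed pass, $\Phi_\rho(S_1) = \infty$ at the start, and $\Phi_\rho(S_{m+1}) \le \lambda$ at the end by~\eqref{eq:flexible}. So $\min(\Phi_\rho, 3\lambda)$ falls by at least $2\lambda$. Consider a step that softens $C$ without a move. If $\Phi_\rho(S_i - C) > 3\lambda$, there is no fall. Otherwise some literal of $C$ is not costly, and
\[
Z(S_{i+1}) \le Z(S_i) + e^{-w} Z(S_i - C) \le \big( 1 + 11 e^{-w}/\rho \big) Z(S_i) \, .
\]
These steps account for a fall of at most $\lambda$ in all.

Now consider a move that removes $r$ variables. With probability $(1-\rho)^r$, none of them has a test clause. In that case $u(S_i \wedge P_\rho) \le u(S_{i+1} \wedge P_\rho)$ by (i), because the surviving clauses only become shorter or heavier. So the move lowers $\Phi_\rho$ by at most $2\rho r$.

It follows that every completed pass removes at least $\lambda/(2\rho) = \kappa n/2$ variables. By~\eqref{eq:size}, we reach $E$ moves within $11k\xi/\kappa$ passes.

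\medskip\noindent\emph{Step 4: compressing $H$.}
We record the following data. The implied constants do not depend on $\kappa$.
\begin{enumerate}
\item The indices of the clauses of $F$, the set $Q_0$, and the final $D$ and $Q$. This has $2^{O(n)}$ possibilities.
\item The pass and the index of each move. This has at most $\binom{11k\xi m/\kappa}{E} \le 2^{O(n)} \kappa^{-E}$ possibilities.
\item For each move, the positions in $C$ of its first three residual literals. This has $2^{O(n)}$ possibilities.
\item All unmarked literals of $H$. This has at most $(2n)^{km-2E}$ possibilities.
\item For each move, the clauses that died and the variables that were removed. By (ii), the clauses form a connected set containing $C$ in a graph of degree at most $k\Delta$. This graph, on $C$ and the clauses with no marked literal, is determined by the data above. There are at most $(ek\Delta)^j$ such sets of size $j$, and then at most $2^{kj}$ choices for the variables. The sizes add up to at most $m$, so there are $2^{O(n)}$ possibilities in all.
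\item For each marked literal, its position in the list of costly literals for $S_i - C$. By Lemma~\ref{lem:costly} this has at most $(33\kappa n)^{2E}$ possibilities.
\end{enumerate}
From these data we recover $H$ by undoing the moves, starting with the last. Items 1 and 5 give $D$ and $Q$ as they were just before a given move. The literals still unknown lie in $C$ or in clauses that were already dead. So we know $S_i - C$, we can list its costly literals, and item 6 gives the two marked literals of $C$.

Thus, among the formulas $H$ with the high-probability properties used above, at most
\[
2^{O(n)}\, \kappa^{-E}\, (2n)^{km-2E}\, (33\kappa n)^{2E} = 2^{O(n)}\, \kappa^{\xi n}\, (2n)^{km}
\]
contain a counterexample $F$. There are $\Omega\big((2n)^{km}\big)$ equally likely formulas, so for small enough $\kappa$ this is a vanishing fraction.
\end{proof}

\section{Optimal Play Has a Sharp Threshold}

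Fix the number of choices $t \ge 1$, and let $F_m$ be the formula after $m$ rounds.

\begin{theorem}
\label{thm:rule}
For any $A, \eps > 0$ there is a $\delta > 0$ such that the following holds with probability $1-o(1)$, uniformly over on-line rules. For every $m \le An$, if $F_m$ is unsatisfiable then $u(F_{m+\eps n}) \ge \delta n$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:main}, with $K = kt$, to the $tAn$ clauses offered in the first $An$ rounds, and call its constant $2\delta$. For each of the $\eps n$ rounds after round $m$, take the disjunction of the $t$ offered clauses, and let $R$ be the resulting formula. Whatever the player does, $u(F_{m+\eps n}) \ge u(F_m \wedge R)$.

The formula $R$ is independent of $F_m$. It can be coupled to $F_{kt}(n,\eps n)$ with $O(1)$ expected discrepancies, which come from repeated variables. By the bounded differences inequality, $u(F_m \wedge R)$ is within $\delta n/2$ of its expectation over $R$, except with probability $e^{-\Omega(n)}$. A union bound over $m$ finishes the proof.
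\end{proof}

Let $\alpha^+(n)$ be the largest density $m/n$ at which some rule keeps $F_m$ satisfiable with probability at least $1/2$. Let $\alpha^-(n)$ be the smallest at which some rule makes it unsatisfiable with probability at least $1/2$. Both are bounded, by the first moment bound for $kt$-SAT.

\begin{theorem}
\label{thm:sharp}
For every $\eps > 0$ there is a $\delta > 0$ such that the following hold.
\begin{enumerate}
\item At density $\alpha^+(n) - \eps$, some rule keeps the formula satisfiable w.h.p. At density $\alpha^+(n) + \eps$, every rule has $u \ge \delta n$ with probability $1 - e^{-\Omega(n)}$.
\item At density $\alpha^-(n) - \eps$, every rule leaves the formula satisfiable w.h.p. At density $\alpha^-(n) + \eps$, some rule has $u \ge \delta n$ with probability $1 - e^{-\Omega(n)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $V(m)$ be the minimum of $\E\, u(F_m)$ over all rules, and let the value of a position be the corresponding minimum when play starts there. Changing one clause changes this value by at most $1$, since the player can ignore the change. So in each round, the value after the best choice lies in an interval of length $1$, and its mean is the value before the round. Therefore $u(F_m) - V(m)$ is at least a martingale with increments bounded by $1$, with equality under an optimal rule. By Azuma's inequality, every rule has $u(F_m) \ge V(m) - x$, and an optimal rule has $u(F_m) \le V(m) + x$, each with probability at least $1 - e^{-x^2/(2m)}$.

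Let $m = \alpha^+ n$. Some rule achieves $u(F_m) = 0$ with probability at least $1/2$, so $V(m) = O(\sqrt n)$. An optimal rule then has $u(F_m) = o(n)$ w.h.p., and by Theorem~\ref{thm:rule} its formula $F_{m - \eps n}$ is satisfiable w.h.p. In the other direction, under every rule $F_{m+1}$ is unsatisfiable with probability more than $1/2$. So Theorem~\ref{thm:rule} gives $V(m+\eps n) = \Omega(n)$, and Azuma's inequality gives the first statement.

For the second, let $\overline V(m)$ be the maximum of $\E\, u(F_m)$. Under a maximizing rule, $u(F_m)$ is concentrated in the same way. Let $m = \alpha^- n$. Theorem~\ref{thm:rule} gives $\overline V(m+\eps n) = \Omega(n)$, which proves the claim above the threshold. Suppose that along a subsequence some rule made $F_{m-\eps n}$ unsatisfiable with probability bounded away from zero. Then $\overline V(m-1) = \Omega(n)$, so a maximizing rule would make $F_{m-1}$ unsatisfiable w.h.p. This contradicts the definition of $\alpha^-$.
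\end{proof}

Note that a player who may refuse $o(n)$ rounds altogether has the same threshold $\alpha^+$, since each refusal saves at most one violated clause.

Note also that the argument applies to any single rule for which $u(F_m)$ is concentrated within $o(n)$ of its mean. In particular, every rule that looks only at the current offer has a sharp threshold. This answers the question of Perkins~\cite{perkins} for such rules, which include all those of~\cite{ddhm}. Some hypothesis is needed, since a rule can toss a coin at the start to decide whether to use its choices.

\section{Looking Ahead Does Not Help}

A player who sees all the offers in advance reaches the threshold of random $kt$-SAT~\cite{sv}. Here we show that seeing $o(n)$ of them is worth nothing. Divide the $m$ rounds into $L$ batches of $M = m/L$ rounds, and let the player see each batch before she chooses from it. Let $V_L(m)$ be the least expected value of $u(F_m)$ in this game.

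\begin{theorem}
\label{thm:batch}
For every $\gamma > 0$ there is an $L$, depending only on $\gamma$ and $t$, such that $0 \le V(m) - V_L(m) \le \gamma m$. Consequently, at density $\alpha^+(n) + \eps$, any rule that sees $o(n)$ rounds ahead produces an unsatisfiable formula w.h.p.
\end{theorem}

\begin{proof}
Fix a small $q > 0$. A \emph{random length} is equal to $M$ with probability $1-q$, and is otherwise uniform in $\{0,\ldots,M-1\}$. Consider the game in which each batch is independently declared \emph{blind} with probability $p$, and \emph{open} otherwise. In a blind batch a random length is announced, and that many rounds are played on-line. In an open batch the player sees $M$ offers and makes her choices, which are then truncated to a random length. Let $\Gamma(p)$ be the value of this game. Then $\Gamma(0) \le V_L(m)$ and $V(m) \le \Gamma(1) + qm$.

Let $W_{l,i}(F)$ be the value when the formula is $F$ and $i$ blind rounds remain in batch $l$, and put $W_l = W_{l,0}$. The \emph{price} of a clause $C$ in any position is the increase in value caused by adding $C$ to the formula. It lies in $[0,1]$. Write $\psi_{l,i}(F,C)$ and $\psi_l(F,C)$ for the prices corresponding to $W_{l,i}$ and $W_l$.

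Under optimal play the price of a fixed $C$ is a submartingale, because a player who also holds $C$ could make the same choices. Observe it twice per batch: after the announcements, and at the end. The expected squares of these $2L$ increments add up to at most $1$. Let $d_l$ be the expected sum of the absolute values of the two increments in batch $l$, for a uniformly random $C$. Then $\sum_l d_l \le \sqrt{2L}$.

Suppose batch $l$ starts from $F$. Put $\phi(C) = \psi_{l-1}(F,C)$ and $a = \E \min_j \phi(C^j)$, where $C^1,\ldots,C^t$ is a random offer. If the batch is blind, the value is at most
\[
W_{l,M}(F) = W_l(F) + \sum_{i<M} \E \min_j \psi_{l,i}(F,C^j)
\le W_l(F) + Ma + t \sum_{i<M} \E_C \big| \psi_{l,i}(F,C) - \phi(C) \big| \, .
\]
Each length $i < M$ is announced with probability $pq/M$. So the last sum, averaged over $F$, is at most $M d_l/(pq)$.

If the batch is open, let $C_1,\ldots,C_M$ be the optimal choices, and put
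\[
f_i(C) = \big| \psi_l(F \wedge C_1 \wedge \cdots \wedge C_{i-1}, C) - \phi(C) \big| \, .
\]
Since $\E \phi(C_i) \ge a$, the value is at least $W_l(F) + Ma - qM - \sum_i \E f_i(C_i)$. Each truncation occurs with probability $(1-p)q/M$. So for a uniformly random $C$, the average of $\sum_i f_i(C)$ is at most $M d_l/((1-p)q)$.

The clause $C_i$ is not uniform. But no sequence $C_1,\ldots,C_M$ is more than $t^M$ times as likely as under the uniform distribution. Hence the relative entropies of the $C_i$, each conditioned on its predecessors, add up to at most $M \ln t$. If $\nu$ has relative entropy $I$, then for $0 \le f \le 1$ and $\lambda \ge 1$,
\[
\lambda\, \E_\nu f \le I + \ln \E_C e^{\lambda f} \le I + e^\lambda\, \E_C f \, .
\]
So the average of $\sum_i f_i(C_i)$ is at most $M (\ln t)/\lambda + e^\lambda M d_l/((1-p)q)$.

The function $\Gamma$ is a minimum of finitely many polynomials. Keeping an optimal strategy fixed while $p$ increases, we see that its right derivative is at most the sum, over batches, of the expected blind value minus the expected open value. This is always at most $m$. By the estimates above, it is also at most
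\[
m \left( q + \frac{\ln t}{\lambda} + \frac{t + e^\lambda}{p(1-p)q} \sqrt{\frac{2}{L}} \right) .
\]
Use the second bound for $q \le p \le 1-q$ and the first elsewhere. Taking $q$ small, then $\lambda$ large, and then $L$ large proves the inequality.

At $m = (\alpha^+ + \eps) n$ we have $V(m) = \Omega(n)$, and so $V_L(m) = \Omega(n)$ for some constant $L$. Applying the bounded differences inequality in each batch shows that every batch strategy has $u = \Omega(n)$ w.h.p. A batch strategy can imitate a rule that sees $o(n)$ rounds ahead in all but the last $o(n)$ rounds of each batch. This proves the second statement.
\end{proof}

\section{The Threshold Converges, If Ground States Do}

The following is a zero-temperature form of the right-convergence problem for sparse random graphs. Results of this kind are known under convexity assumptions~\cite{bgt,gamarnik}.

\begin{conjecture}
\label{conj:ground}
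Fix a finite set $\Sigma$ of spins, finitely many cost functions $f_i : \Sigma^K \to \mathbb{R}$, and constants $c_i > 0$. For each $i$, place $c_i n$ copies of $f_i$ on independent random $K$-tuples of $n$ variables. Then the expected minimum total cost, divided by $n$, converges.
\end{conjecture}

\begin{theorem}
\label{thm:limit}
If Conjecture~\ref{conj:ground} holds, then $\alpha^+(n)$ converges for every $k \ge 3$ and every $t$.
\end{theorem}

\begin{proof}
We replace the batch game by a tree of sampled futures, as is done in stochastic programming~\cite{shapiro}. Take an $N$-ary tree of depth $L$, with an independent batch of $M$ offers at each node other than the root. A player who sees the whole tree makes her choices at every node. She pays the average, over the leaves, of $u$ of the formula on the path to that leaf.

Give each variable a spin consisting of one truth value per leaf. Her optimal payment is then a minimum over spins of a sum over offers. The cost of an offer is $N^{-L}$ times the minimum, over its $t$ clauses, of the number of leaves below its node that violate the clause. There is one cost function for each node and sign pattern, and the number of copies of each is concentrated. So by the conjecture, her expected payment divided by $n$ converges when $m = \alpha n$.

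This expected payment is within $O(Lm/\sqrt N)$ of $V_L(m)$. To see this, work upward from the leaves, replacing the optimum over each subtree by the true value of the batch game. At a given node there are at most $t^m$ possible formulas $F$ built so far, and this family is independent of the batches below. For a fixed $F$, consider the average over the $N$ children of the true value after the best choices in that child's batch. Its mean is the true value of $F$, and each of the $NM$ offers changes it by at most $1/N$. By the bounded differences inequality, its largest deviation over all $F$ has expectation $O(\sqrt{mM/N})$. Summing over the $L$ levels gives the claim.

Letting $N \to \infty$ shows that $V_L(\alpha n)/n$ converges, and by Theorem~\ref{thm:batch} so does $V(\alpha n)/n$. Suppose $\liminf \alpha^+(n) < \alpha < \limsup \alpha^+(n)$. By Theorem~\ref{thm:sharp}, $V(\alpha n)$ would be $\Omega(n)$ along one subsequence and $o(n)$ along another, which is impossible.
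\end{proof}

\section{Conclusion}

For $k \ge 3$, no on-line rule can separate the loss of satisfiability from the appearance of linearly many violated clauses. Questions about the power of choice can therefore be asked about $u$, which changes by at most one with each clause. Several of them remain open.
\begin{enumerate}
\item Do $\alpha^+(n)$ and $\alpha^-(n)$ converge? Theorem~\ref{thm:limit} is conditional, and it does not cover $\alpha^-$, where the player and the assignment have opposite aims.
\item How does $\delta$ depend on $\eps$ in Theorem~\ref{thm:rule}, and how wide is the transition window under optimal play? Our proof gives only $o(n)$ for the width.
\item Does Theorem~\ref{thm:main} hold for graph coloring? Step 2 of Lemma~\ref{lem:soft} uses the fact that a clause under pressure has at most one true literal, and it would need a replacement.
\end{enumerate}

\end{document}
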